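\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Salem Numbers and Automorphisms of Complex Tori of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let \(\lambda\) be a Salem number of degree \(d\). We show that the least dimension of a complex torus having an automorphism with entropy \(\log(\lambda)\) is \(d\), \(2d/3\), or \(d/2\), apart from two sporadic possibilities, and that for abelian varieties it is \(d\) whenever \(d \geq 8\). In every dimension we decide when there are only finitely many such tori, and we then bound the number of isogeny classes in terms of the dimension alone. In dimension two that number is exactly two or four.
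\end{abstract}

\section{Overview}

A Salem number is a real algebraic integer \(\lambda>1\) which is conjugate to \(\lambda^{-1}\) and whose remaining conjugates, if any, lie on the unit circle. Every positive entropy of an automorphism of a two-dimensional complex torus is the logarithm of a Salem number of degree two, four, or six. Reschke determined which Salem numbers arise \cite{Re1}, and Brandhorst \cite{Bra} determined which have a power that arises. In \cite{Re2}, Reschke described the tori themselves. The degree of \(\lambda\) governs whether they are projective (\cite{Re2}, Theorem 1.1). They are finite in number unless \(\lambda+\lambda^{-1}\pm2\) is a perfect square (\cite{Re2}, Theorem 1.2), and in the finite case they form at most 320 isogeny classes (\cite{Re2}, Remark 5.3).

In higher dimensions, the closest earlier results concern simple abelian varieties and Salem numbers of degree \(d \geq 4\). Herrig \cite{Her} excluded such entropies for three kinds of endomorphism algebra. Dang and Herrig \cite{D_H} realized \(\log(\lambda^2)\) as an entropy on a simple abelian variety of dimension \(d\). Sugimoto \cite{Sug} realized \(\lambda\) itself as a first dynamical degree, though not necessarily as the exponential of the entropy. In this paper we extend both theorems of \cite{Re2} to all Salem numbers and all dimensions, and we replace the bound 320 by an exact list.

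Say that \(\log(\lambda)\) \emph{occurs} on a torus if it is the entropy of an automorphism of that torus. Let \(\cT_g(\lambda)\) be the set of isomorphism classes of \(g\)-dimensional complex tori on which \(\log(\lambda)\) occurs, and let \(g(\lambda)\) be the least \(g\) for which this set is non-empty. Taking products with elliptic curves shows that it is then non-empty for all \(g \geq g(\lambda)\). Throughout, \(S(t)\) is the minimal polynomial of a Salem number \(\lambda\), \(d=2n\) is its degree, and \(F=\Q(\lambda+\lambda^{-1})\) is its trace field.

\begin{theorem}
Let \(\cD(\lambda)\) be the set consisting of \(d\) and the following numbers:
\begin{itemize}
\item \(d/2\), if \(F\) has a subfield of index two;
\item \(2d/3\), if \(F\) has a subfield of index three;
\item \(2\), if \(d=6\) and \(-S(1)S(-1)\) is a perfect square;
\item \(8\), if \(d=10\) and \(-S(1)S(-1)\) is a perfect square.
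\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[1)] \(g(\lambda) \in \cD(\lambda)\), and \(g(\lambda^8)=\min \cD(\lambda)\).
\item[2)] If \(d \geq 8\), then \(g(\lambda)=d/2\) if and only if \(F\) has a subfield \(F_0\) of index two such that \(N_{F/F_0}(\lambda+\lambda^{-1}+2)\) is a square in \(F_0\).
\item[3)] The pairs \((d,g(\lambda))\) that arise are exactly \((d,d)\) with \(2 \mid d\), \((d,d/2)\) with \(4 \mid d\), \((d,2d/3)\) with \(6 \mid d\), \((6,2)\), and \((10,8)\).
\end{itemize}
\end{theorem}
\noindent (Parts (1) and (2) are proved in \S 3.4, and part (3) in \S 5.)

In particular, a Salem number that gives an entropy in dimension \(g\) has degree at most \(2g\), with the single exception of degree six in dimension two. As another example, the logarithm of Lehmer's number first occurs in dimension ten (\S 5.2). Now let \(a(\lambda)\) be the least dimension of an abelian variety on which \(\log(\lambda)\) occurs.

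\begin{theorem}
Let \(\lambda\) be a Salem number of degree \(d\).
\begin{itemize}
\item[1)] \(a(\lambda)=d\), unless \(d \in \{4,6\}\) and \(g(\lambda)=2\). In these exceptional cases, \(a(\lambda)=2\) if \(d=4\), and \(a(\lambda) \in \{4,6\}\) if \(d=6\); the value \(4\) is attained.
\item[2)] If \(d \geq 4\), then \(\log(\lambda)\) occurs on a non-projective torus of dimension \(d\).
\item[3)] If \(d \geq 4\), then \(\log(\lambda)\) occurs on some simple abelian variety, of any dimension, if and only if \(\lambda\) is a square in \(\Q(\lambda)\).
\item[4)] Suppose that \(a(\lambda)=d\).
\begin{itemize}
\item[a)] If \(\lambda\) is a square in \(\Q(\lambda)\), then \(\log(\lambda)\) occurs on uncountably many \(d\)-dimensional abelian varieties.
\item[b)] Otherwise it occurs on only finitely many, and each is isogenous to a power \(B^m\), \(m \geq 2\), of an abelian variety with complex multiplication.
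\end{itemize}
\end{itemize}
\end{theorem}
\noindent (The proof is in \S 4.2.)

The ``if'' direction of (3) is the theorem of Dang and Herrig; our contribution is its converse. When \(d=2\) and \(q=\lambda+\lambda^{-1}\), the identity \(\lambda(q+2)=(\lambda+1)^2\) shows that \(\lambda\) is a square in \(\Q(\lambda)=\Q(\sqrt{q^2-4})\) exactly when \(q+2\) or \(q-2\) is a perfect square. So the next theorem contains the finiteness theorem of \cite{Re2} as the case \(g=2\).

\begin{theorem}
Let \(\lambda\) be a Salem number of degree \(d\), and let \(g \geq g(\lambda)\).
\begin{itemize}
\item[1)] If \(g>g(\lambda)\), or if \(g=d\) and \(\lambda\) is a square in \(\Q(\lambda)\), then \(\cT_g(\lambda)\) meets uncountably many isogeny classes.
\item[2)] In all other cases \(\cT_g(\lambda)\) is finite, and the number of isogeny classes it meets lies between \(2^g/(4g^2)\) and \(Cg^32^g\), where \(C\) is an absolute constant.
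\end{itemize}
\end{theorem}
\noindent (The proof is in \S 6.1.)

For an imaginary quadratic field \(k\), let \(E_k\) be an elliptic curve with complex multiplication by \(k\).

\begin{theorem}
Suppose that \(\cT_2(\lambda)\) is finite and non-empty. Then it meets exactly two or exactly four isogeny classes, as follows.
\begin{itemize}
\item[1)] If \(d=6\), there are four classes, all non-projective.
\item[2)] If \(d=4\), there are two: one non-projective class, and the class of \(E_k \times E_k\) for \(k=\Q(\sqrt{S(1)S(-1)})\).
\item[3)] If \(d=2\) and \(q=\lambda+\lambda^{-1}\), the classes are those of \(E_k \times E_k\) for
\begin{itemize}
\item[a)] \(k=\Q(\sqrt{2-q})\) and \(k=\Q(\sqrt{-2-q})\); and also
\item[b)] \(k=\Q(\sqrt{-1})\) and \(k=\Q(\sqrt{4-q^2})\), if \(2(q+2)\) or \(2(q-2)\) is a perfect square.
\end{itemize}
\end{itemize}
\end{theorem}
\noindent (The proof is in \S 6.2.)

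It is natural to ask whether the uniform bound in Theorem 1.3 holds for all entropies, as it does in dimension two. It does not: we give counterexamples in dimension three (\S 6.3). Two points are left without a closed formula. We give no explicit test for \(g(\lambda)=2d/3\) or for \((d,g(\lambda))=(10,8)\), although a finite search decides these for any given \(\lambda\). We also do not decide between the two values of \(a(\lambda)\) when \(d=6\) and \(g(\lambda)=2\).

The proofs attach to each eigenvalue of an automorphism a vector of signs indexed by the conjugates of \(\lambda\). This builds on two known ideas. The first is that a Galois automorphism fixing a Mahler measure permutes the roots outside the unit circle, a standard tool in the inverse problem for Mahler measures \cite{D_D}. The second is the structure of Galois groups of Salem polynomials \cite{C_M}. The ``parity classes'' below are closely related to Dubickas's work \cite{Dub} on Salem numbers that are measures of nonreciprocal units.

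\section{Topological Entropy on Complex Tori}

We take \(\overline{\Q} \subseteq \C\), write \(\Gamma=\Gal(\overline{\Q}/\Q)\), and let \(c \in \Gamma\) be complex conjugation. For a monic polynomial \(P\), the \emph{measure} \(M(P)\) is the product of the magnitudes of the roots outside the unit circle. Roots are always counted with multiplicity.

An automorphism of a torus \(X\) is a group automorphism followed by a translation, and translations act trivially on cohomology. Let \(P\) be the characteristic polynomial of an automorphism \(f\) on \(H^1(X,\Z)\). By Gromov \cite{Gro} and Yomdin \cite{Yom}, the entropy of \(f\) is the logarithm of the spectral radius on \(H^*(X,\C)=\bigwedge^*H^1(X,\C)\), which is \(\log M(P)\). So we consider only group automorphisms.

\subsection{Admissible Polynomials}

Call a monic \(P \in \Z[t]\) \emph{admissible} if \(P(0)=1\) and every real root has even multiplicity. The polynomial of an automorphism is admissible, since it equals \(\chi\overline{\chi}\), where \(\chi\) is the characteristic polynomial on \(H^{1,0}(X)\). There are finitely many admissible polynomials of given degree and measure, because their coefficients are bounded.

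Suppose that \(P\) is admissible and squarefree, of degree \(2g\), with root set \(\Omega\). A \emph{type} is a subset \(\Phi \subseteq \Omega\) containing one root from each complex conjugate pair; there are \(2^g\) types. We say that \(X\) \emph{has type} \((P,\Phi)\) if it has an automorphism with polynomial \(P\) whose eigenvalues on \(H^{1,0}(X)\) form the set \(\Phi\). Changing the type generalizes the reorientation of \cite{Re2}, \S 3.1.

\begin{lemma}
Every type is the type of at least one torus and of only finitely many. Let \(X\) and \(X'\) have types \((P,\Phi)\) and \((P',\Phi')\), with root sets \(\Omega\) and \(\Omega'\).
\begin{itemize}
\item[1)] If a \(\Gamma\)-equivariant bijection \(\Omega \rightarrow \Omega'\) carries \(\Phi\) to \(\Phi'\), then \(X\) and \(X'\) are isogenous.
\item[2)] If \(X\) and \(X'\) are isogenous, then for each \(\Gamma\)-orbit \(\Omega_0' \subseteq \Omega'\) there is a \(\Gamma\)-orbit \(Z \subseteq \Omega \times \Omega_0'\) such that
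\begin{equation}
\alpha \in \Phi \iff \alpha' \in \Phi' \qquad \text{for all } (\alpha,\alpha') \in Z.
\end{equation}
\item[3)] If \(P\) is irreducible and the embeddings of \(\Q[t]/(P)\) given by \(\Phi\) all agree on an imaginary quadratic subfield \(k\), then \(X\) is isogenous to \(E_k^g\).
\end{itemize}
\end{lemma}

\emph{Proof:} A torus of type \((P,\Phi)\) is determined by the \(\Z[t]\)-module \(H^1(X,\Z)\), which is a lattice in \(\Q[t]/(P)\), since \(\Phi\) then determines the Hodge decomposition. Every \(t\)-stable lattice arises. There are finitely many up to isomorphism by the Jordan--Zassenhaus theorem \cite{C_R}.

The idempotents of \(\overline{\Q}[t]/(P)\) give an eigenbasis \((e_\alpha)\) of \(H^1(X,\overline{\Q})\) with \(\sigma e_\alpha=e_{\sigma\alpha}\). In these bases, a linear map \(H^1(X,\overline{\Q}) \rightarrow H^1(X',\overline{\Q})\) with matrix \((m_{\alpha,\alpha'})\) is rational exactly when \(\sigma(m_{\alpha,\alpha'})=m_{\sigma\alpha,\sigma\alpha'}\) for all \(\sigma\). It respects the Hodge decompositions exactly when the equivalence in (1) holds at every non-zero entry. A permutation matrix gives the first assertion. For the second, take the orbit of a non-zero entry, with \(\alpha' \in \Omega_0'\), in the matrix of an isogeny.

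In the third assertion, write \(X=\C^g/\Lambda\). The field \(k\) acts on \(\C^g\) by scalars, so a \(k\)-basis of \(\Lambda \otimes \Q\) gives an isogeny with \(E_k^g\). \(\Box\)

\begin{proposition}
Let \(\lambda>1\) be any real number. Then \(\cT_g(\lambda)\) is non-empty if and only if there is an admissible polynomial of degree \(2g\) and measure \(\lambda\). If all such polynomials are squarefree, then \(\cT_g(\lambda)\) is finite. Otherwise it meets uncountably many isogeny classes.
\end{proposition}

\emph{Proof:} Write an admissible \(P\) as \(P_1^2P_2\), with \(P_1,P_2\) monic and \(P_2\) squarefree. Then \(P_2\) is admissible, so it is the polynomial of an automorphism of some torus \(Y\) by Lemma 2.1. Let \(m=\deg P_1\). For any elliptic curve \(E\), the companion matrix of \(P_1\) acts on \(E^m\) with polynomial \(P_1^2\). Thus \(P\) is realized on \(E^m \times Y\). If \(m>0\), these tori meet uncountably many isogeny classes, since a given torus is the target of non-zero homomorphisms from only countably many elliptic curves. The finiteness statement follows from Lemma 2.1. \(\Box\)

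\subsection{A Constraint on Abelian Varieties}

If \(X\) is an abelian variety, then \(\End(X) \otimes \Q\) is semisimple, and its center is a product of totally real and CM fields (\cite{Mum}, \S\S 19--21). Every conjugate of \(c\) in \(\Gamma\) agrees with \(c\) on such fields.

\begin{lemma}
Let \(f\) be an automorphism of an abelian variety \(X\), with polynomial \(P\). Write \(e(\alpha)\) for the multiplicity of \(\alpha\) in \(P\), and \(m(\alpha)\) for its multiplicity on \(H^{1,0}(X)\). If \(\sigma\) is a product of an odd number of conjugates of \(c\), then
\[m(\alpha)+m(\sigma\alpha)=e(\alpha).\]
In particular, \(e(\alpha)\) is even if \(\sigma\alpha=\alpha\).
\end{lemma}

\emph{Proof:} The algebra \(\End(X) \otimes \C\) is a product of matrix algebras, and it acts on \(H^{1,0}(X)\). So the characteristic polynomial \(\chi\) of \(f\) on \(H^{1,0}(X)\) is a product of reduced characteristic polynomials, whose coefficients lie in totally real or CM fields. Hence \(c'\chi=\overline{\chi}\) for each conjugate \(c'\) of \(c\). Since \(P=\chi\overline{\chi}\), this says that \(m(c'\alpha)=e(\alpha)-m(\alpha)\). The function \(e\) is \(\Gamma\)-invariant, so we can iterate. \(\Box\)

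\section{Polynomials Whose Measure is a Salem Number}

Let \(\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}\) be the conjugates of \(\lambda=\lambda_1\), and put \(\tau_i=\lambda_i+\lambda_i^{-1}\). The group \(\Gamma\) acts transitively on the indices \(1,\dots,n\), and subfields of \(F\) of index \(k\) correspond to invariant partitions of the indices into blocks of size \(k\).

\subsection{Sign Vectors}

A \emph{sign vector} is a function \(x\) from the conjugates of \(\lambda\) to \(\{-1,0,1\}\) with \(x(\rho^{-1})=-x(\rho)\). We write \(x=(x_1,\dots,x_n)\), where \(x_i=x(\lambda_i)\). The \emph{support} of \(x\) is the set of \(i\) with \(x_i \neq 0\), and the \emph{weight} of \(x\) is the size of its support. The rule \((\sigma x)(\rho)=x(\sigma^{-1}\rho)\) makes \(\Gamma\) act by signed permutations.

\begin{lemma}
Let \(P\) be admissible with measure \(\lambda\). Each root \(\alpha\) of \(P\) has a sign vector \(s(\alpha)\) defined by
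\[s(\alpha)(\sigma^{-1}\lambda)=\sgn\log|\sigma\alpha| \qquad (\sigma \in \Gamma).\]
The map \(s\) is \(\Gamma\)-equivariant, and \(s(\alpha)=0\) only if \(\alpha\) is a root of unity. For each \(i\), the product of the roots with \(s(\alpha)_i=1\) is \(\lambda_i\).
\end{lemma}

\emph{Proof:} Let \(\Omega_+\) and \(\Omega_-\) be the collections of roots outside and inside the unit circle. By admissibility, their products are \(\lambda\) and \(\lambda^{-1}\). Any collection of roots whose product has magnitude \(\lambda\) contains \(\Omega_+\), and any collection whose product has magnitude \(\lambda^{-1}\) contains \(\Omega_-\). So if \(\sigma\lambda=\lambda\), then \(\sigma\Omega_\pm \supseteq \Omega_\pm\); and if \(\sigma\lambda=\lambda^{-1}\), then \(\sigma\Omega_\pm \supseteq \Omega_\mp\). Counting shows that these inclusions are equalities. Thus \(s(\alpha)\) is well defined and is a sign vector.

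Equivariance is immediate, and the statement about roots of unity is Kronecker's theorem. The last statement holds for \(i=1\), and follows for all \(i\) by conjugation. \(\Box\)

\medskip
It follows that \(s\) maps the roots of an irreducible factor of \(P\) onto one orbit, with fibers of equal size. So the degree of the factor is a multiple of the size of that orbit.

\subsection{Small Orbits}

Complex conjugation changes the sign of every coordinate except the first. So for each \(i\) we can choose a conjugate \(c_i\) of \(c\) that changes the sign of every coordinate except the \(i\)-th. For \(i \neq j\), the product \(c_ic_j\) changes exactly the signs of \(x_i\) and \(x_j\). Thus \(\Gamma\) realizes every even sign change.

The \emph{parity classes} are the two sets \(\{x \mid x_1 \cdots x_n=\pm1\}\). Put
\[\delta=\prod_{i=1}^n(\lambda_i-\lambda_i^{-1}), \qquad \text{so that} \qquad \delta^2=(-1)^nS(1)S(-1).\]
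An element of \(\Gamma\) preserves the parity classes if it fixes \(\delta\), and exchanges them otherwise. Since \(S(1)S(-1)<0\), the parity classes are orbits if and only if \(n\) is odd and \(-S(1)S(-1)\) is a perfect square. This never happens for \(n=1\).

Let \(O\) be an orbit of weight \(k \geq 1\) that is not a parity class. Then \(O\) contains all \(2^k\) vectors on each of its supports; for \(k<n\), the even sign changes already show this. By transitivity, each index lies in the same number \(v \geq 1\) of supports. Hence
\[|O|=\frac{2^k}{k}\,nv.\]
A parity class has \(2^{n-1}\) elements. Comparing these numbers with \(4n\) gives the following.

\begin{lemma}
A non-zero orbit with fewer than \(4n\) elements is one of:
\begin{itemize}
\item[1)] the orbit of weight one, of size \(2n\);
\item[2)] a \emph{pair orbit}, of size \(2n\), whose supports partition the indices into pairs;
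\item[3)] a \emph{triple orbit}, of size \(8n/3\), whose supports partition the indices into triples;
\item[4)] a parity class, with \(n=3\) and size \(4\), or with \(n=5\) and size \(16\).
\end{itemize}
An orbit with exactly \(4n\) elements has weight at most four.
\end{lemma}

In particular, every non-zero orbit has at least \(2n\) elements, except for the parity classes when \(n=3\).

\subsection{Polynomials of Least Degree}

\begin{lemma}
Let \(O\) be an orbit of weight at least two.
\begin{itemize}
\item[1)] Let \((\beta_x)_{x \in O}\) be algebraic units with \(\sigma\beta_x=\beta_{\sigma x}\) and \(\sgn\log|\beta_x|=x_1\). Then \(\prod_{x \in O}(t-\beta_x)\) is admissible.
\item[2)] Let \(P\) be admissible with measure \(\lambda\), and let \(P_O\) be the factor of \(P\) formed by the roots with sign vectors in \(O \cup (-O)\). If \(P_O \neq 1\), then \(P/P_O\) is admissible, and there is an admissible polynomial of degree \(|O|\) with the same measure as \(P_O\).
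\end{itemize}
\end{lemma}

\emph{Proof:} In (1), \(x(\sigma^{-1}\lambda)=\sgn\log|\sigma\beta_x|\), so \(\beta_x\) determines \(x\). Since \(x\) has weight at least two, \(cx \neq x\), and so \(\beta_x\) is not real. The polynomial has integer coefficients, and its constant term is a positive unit.

In (2), \(P_O\) has no real roots for the same reason, so \(P/P_O\) is admissible. If \(O=-O\), let \(\beta_x\) be the product of the roots with sign vector \(x\). If \(O \neq -O\), divide this product by the product of the roots with sign vector \(-x\). Then (1) applies. The measure is unchanged, because a unit and its inverse have the same measure. \(\Box\)

\medskip
The polynomial \(S(-t^2)\) has measure \(\lambda\) and no real roots. So \(g(\lambda) \leq d\).

\begin{proposition}
Let \(P\) be admissible with measure \(\lambda\) and degree \(2g(\lambda)\). Then one of the following holds.
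\begin{itemize}
\item[1)] \(P\) is squarefree, \(s\) is injective, and all roots have weight at least two. The image of \(s\) is a single orbit or a union of two pair orbits, and it is a single orbit if \(g(\lambda)<d\).
\item[2)] \(g(\lambda)=d\), and \(s\) maps the roots two-to-one onto the orbit of weight one.
\end{itemize}
\end{proposition}

\emph{Proof:} Removing the cyclotomic factors of \(P\) preserves admissibility and measure, so there are none. Suppose that some root has weight one. The roots with sign vector \((1,0,\dots,0)\) are permuted by \(c\), so their number is even by admissibility. Hence the roots of weight one number at least \(4n\). Since \(\deg P \leq 4n\), we are in case (2).

Otherwise all weights are at least two. By minimality and Lemma 3.3(2), \(\deg P_O=|O|\) for every orbit \(O\) in the image of \(s\). So \(P\) is squarefree, \(s\) is injective, and the image does not contain both parity classes as separate orbits. If \(n=3\) and the image contains a parity class as an orbit, then it contains nothing else, since the orbit of weight two has 12 elements. In all remaining cases each orbit in the image has at least \(2n\) elements, and the claim follows from Lemma 3.2. \(\Box\)

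\subsection{Proof of Theorem 1.1(1) and (2)}

\emph{Proof of (1):} If \(g(\lambda)<d\), then by Proposition 3.4 and Lemma 3.2, \(2g(\lambda)\) is the size of a pair orbit, a triple orbit, or a parity class with \(n \in \{3,5\}\). So \(g(\lambda) \in \cD(\lambda)\).

The number \(\lambda^8\) is a Salem number that generates \(\Q(\lambda)\) and gives the same action on sign vectors. So \(\cD(\lambda^8)=\cD(\lambda)\), and we need only realize the minimum when it is less than \(d\). In that case it equals \(|O|/2\) for an orbit \(O\) of one of the three kinds above. (If \(n=3\) and the parity classes are orbits, there is no triple orbit, but then the minimum is \(2\).) The number \(N\) of vectors in \(O\) with \(x_1=1\) is \(2\), \(4\), or \(8\). Apply Lemma 3.3(1) to
\[\beta_x=(\lambda_1^{x_1} \cdots \lambda_n^{x_n})^{8/N}.\]
This gives an admissible polynomial of degree \(|O|\) and measure \(\lambda^8\). \(\Box\)

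\medskip
\noindent \emph{Proof of (2):} Let \(i \neq j\), and suppose that \(ab=\lambda_i\) and \(a/b=\lambda_j\). Then \(a^{\pm1},b^{\pm1}\) are the roots of
\begin{equation}
t^4-wt^3+(\tau_i+\tau_j+2)t^2-wt+1,
\end{equation}
where \(w=a+a^{-1}+b+b^{-1}\) satisfies \(w^2=(\tau_i+2)(\tau_j+2)\). Replacing \((a,b)\) by \((-a,-b)\) replaces \(w\) by \(-w\).

Suppose that \(n \geq 4\) and \(g(\lambda)=n\). The roots of a polynomial of least degree are then indexed by a pair orbit; call them \(\alpha_x\). Number the indices so that \(\{1,2\}\) is one of the pairs, and let \(F_0\) be the corresponding subfield. If \(x\) is supported on another pair, then \(|\alpha_x|=1\) and \(cx=-x\), so \(\alpha_x\alpha_{-x}=1\). By transitivity this relation holds for all \(x\). Put \(a=\alpha_{(1,1,0,\dots,0)}\) and \(b=\alpha_{(1,-1,0,\dots,0)}\). Lemma 3.1 gives \(ab=\lambda_1\) and \(a/b=\lambda_2\). Now \(w\) is the sum of the roots supported on \(\{1,2\}\), so \(w \in F_0\), and \(w^2=N_{F/F_0}(\tau_1+2)\).

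Conversely, suppose that this norm is \(w^2\) with \(w \in F_0\). Then the polynomial in (2), with \((i,j)=(1,2)\), has algebraic integer coefficients in \(F_0\). Its norm to \(\Q\) has degree \(2n\), and is a product of polynomials of the same form, one for each pair. Since \(a^2=\lambda_i\lambda_j\) and \(b^2=\lambda_i/\lambda_j\) are never positive real numbers, there are no real roots. Exactly two roots lie outside the unit circle, and each has magnitude \(\sqrt{\lambda}\). Thus \(g(\lambda) \leq n=\min\cD(\lambda)\). \(\Box\)

\section{Types of Tori Exhibiting a Salem Entropy}

\subsection{An Obstruction and a Construction}

\begin{lemma}
Let \(P\) be the polynomial of an automorphism of an abelian variety, with measure \(\lambda\). Suppose that \(P\) has a non-cyclotomic irreducible factor of odd multiplicity on whose roots \(s\) is injective. Then \(n\) is even, and those roots have weight \(n\).
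\end{lemma}

\emph{Proof:} Let \(\alpha\) be one of those roots, and let \(s(\alpha)\) have support \(J\) and weight \(k\). The product \(\sigma=\prod_{j \in J}c_j\) multiplies \(s(\alpha)\) by \((-1)^{k-1}\). If \(k\) is odd, then \(\sigma\) fixes \(s(\alpha)\). If \(k\) is even and \(k<n\), then \(c_i\sigma\) fixes \(s(\alpha)\) for any \(i \notin J\). In both cases a product of an odd number of conjugates of \(c\) fixes \(s(\alpha)\), and hence fixes \(\alpha\). This contradicts Lemma 2.3. \(\Box\)

\medskip
The next construction extends the example in \cite{Re2}, \S 4.2. The number \(\tau_1+2\) is totally positive, so \(\eta=\sqrt{-(\tau_1+2)}\) generates a CM field of degree \(2n\) over \(\Q\) together with \(F\). Let \(B\) be an \(n\)-dimensional abelian variety with complex multiplication by the ring of integers of this field. Then
\[\left( \begin{array}{cc} 0 & 1 \\ 1 & \eta \end{array} \right)\]
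is an automorphism of \(B \times B\), with polynomial
\[\prod_{i=1}^n\big((t^2-1)^2+(\tau_i+2)t^2\big)=\prod_{i=1}^n(t^4+\tau_it^2+1)=S(-t^2).\]
Therefore \(a(\lambda) \leq d\).

\subsection{Proof of Theorem 1.2}

In parts (1) and (4), let \(f\) be an automorphism with entropy \(\log(\lambda)\) of an abelian variety \(X\) of dimension \(a(\lambda)\), and let \(P\) be its polynomial. Then \(P\) has no cyclotomic factor. Indeed, if \(P_0\) is the non-cyclotomic part of \(P\), then \(f\) has the same entropy on the identity component of \(\ker P_0(f)\).

\medskip
\noindent \emph{Proof of (1):} Suppose that \(\deg P<4n\). If \(n \neq 3\), then every non-zero orbit has at least \(2n\) elements, so \(P\) is irreducible and \(s\) is injective. By Lemma 4.1, \(n\) is even and \(\deg P=2^n<4n\). Hence \(n=2\) and \(a(\lambda)=g(\lambda)=2\). Conversely, if \(d=4\) and \(g(\lambda)=2\), then \(a(\lambda)=2\) by \cite{Re2}, Theorem 1.1(2).

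If \(n=3\), then \(\deg P \leq 10\), and the possible orbit sizes are \(4\), \(6\), \(8\), and \(12\). A factor whose orbit has size \(6\) or \(8\) would contradict Lemma 4.1. So all sign vectors lie in parity classes that are orbits, and Lemma 3.3(2) gives \(g(\lambda)=2\). Lemma 4.1 excludes \(\deg P=4\), so \(a(\lambda)=4\). To see that this happens, take an admissible quartic whose measure is a Salem number \(\mu\) of degree six (\cite{Re2}, \S 4.4). Its companion matrix acts on \(E^4\), for any elliptic curve \(E\), with entropy \(\log(\mu^2)\). \(\Box\)

\medskip
\noindent \emph{Proof of (2):} The polynomial \(S(-t^2)\) is squarefree, and has the root \(\alpha=\sqrt{-\lambda}\). Since \((c_2\alpha)^2=-\lambda^{-1}\), the root \(c_2\alpha\) differs from \(\alpha\) and \(\overline{\alpha}\). So some type contains both \(\alpha\) and \(c_2\alpha\). By Lemma 2.3, a torus of that type is not projective. \(\Box\)

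\medskip
For the remaining parts we record one observation:
\begin{equation}
\text{if } P=P_1^2 \text{ with } P_1 \in \Z[t] \text{ and } M(P)=\lambda, \text{ then } \lambda \text{ is a square in } \Q(\lambda).
\end{equation}
Indeed, the product of the roots of \(P_1\) outside the unit circle is a square root of \(\lambda\). By Lemma 3.1, it is fixed by every \(\sigma\) that fixes \(\lambda\).

\medskip
\noindent \emph{Proof of (3):} If \(\lambda=\mu^2\) with \(0<\mu \in \Q(\lambda)\), then \(\mu\) is a Salem number of degree \(d \geq 4\). By \cite{D_H}, Theorem B(i), some simple abelian variety of dimension \(d\) has an automorphism whose dynamical degrees of orders \(1,\dots,d-1\) all equal \(\mu^2\). Its entropy is \(\log(\lambda)\).

Conversely, let \(f\) be an automorphism with entropy \(\log(\lambda)\) of a simple abelian variety \(X\), and let \(P\) be its polynomial. Then \(\End(X) \otimes \Q\) is a division algebra, of dimension \(\nu^2\) over its center \(L\). The field \(L(f)\) has some degree \(e\) over \(L\), and \(e\) divides \(\nu\). The dimension \(m\) of \(H_1(X,\Q)\) over \(L(f)\) is a multiple of \(\nu^2/e\), and hence of \(e\). Moreover \(P\) is the \(m\)-th power of the characteristic polynomial of \(f\) in \(L(f)/\Q\). In particular \(P\) is a power of one irreducible polynomial, which is not cyclotomic. By the observation (3), it suffices to show that \(e\) is even.

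Embed \(L\) in \(\C\), and let \(H \subseteq \Gamma\) be generated by the products \(c_ic_j\). Since \(L\) is totally real or CM, \(H\) fixes \(L\) pointwise. So \(H\) permutes the \(e\) roots of the minimal polynomial of \(f\) over \(L\), all of which are roots of \(P\). Under \(s\), each \(H\)-orbit of roots maps equivariantly onto the orbit of a non-zero vector under the even sign changes. As \(n \geq 2\), the size of the latter orbit is a power of two greater than one. So every \(H\)-orbit has even size, and \(e\) is even. \(\Box\)

\medskip
\noindent \emph{Proof of (4):} If \(\lambda=\mu^2\) with \(\mu \in \Q(\lambda)\), then the minimal polynomial of \(\mu\) has degree \(d\) and measure \(\sqrt{\lambda}\). Its companion matrix acts on \(E^d\) with entropy \(\log(\lambda)\) for every elliptic curve \(E\). This proves (a).

Suppose that \(\lambda\) is not a square in \(\Q(\lambda)\). For \(d=2\), statement (b) is contained in \cite{Re2}, Theorems 1.1(3) and 1.2; so let \(n \geq 2\). We have \(\deg P=4n\), and \(P\) is not a square. We claim that \(P\) is irreducible.

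Suppose it is not. If \(n=3\), the irreducible factors have degrees \((4,4,4)\), \((4,8)\), or \((6,6)\). In each case some factor of degree at most six has odd multiplicity. The map \(s\) is injective on its roots, which contradicts Lemma 4.1. If \(n \neq 3\), then \(P\) has two distinct factors of degree \(2n\), and \(s\) is injective on the roots of each. Lemma 4.1 forces \(n=2\), with all roots of weight two. Then \(g(\lambda)=2\) by Lemma 3.3(2), so \(a(\lambda)=2 \neq d\). This proves the claim.

Finiteness now follows from Lemma 2.1. Since \(\End(X) \otimes \Q\) contains a field of degree \(2\dim X\), the variety \(X\) is isogenous to a power \(B^m\) of a simple abelian variety with complex multiplication (\cite{Shi}, \S 5.1). Part (3) shows that \(m \geq 2\). \(\Box\)

\section{Examples in Each Case of Theorem 1.1}

By Theorem 1.1(1), only the pairs listed in Theorem 1.1(3) can arise. We now realize each of them. The pair \((2,2)\) comes from any Salem number of degree two, and \((6,2)\) comes from \cite{Re2}, \S 4.4.

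\subsection{The Infinite Families}

Every totally real field \(F\) of degree \(n \geq 2\) is the trace field of a Salem number. Indeed, \(F\) is generated by a Pisot number (\cite{Bea}, Theorem 5.2.2), a large power \(\tau\) of it still generates \(F\) and exceeds \(2\), and we can solve \(\lambda+\lambda^{-1}=\tau\).

If \(n\) is even, take \(F\) cyclic. Then \(g(\lambda^8)=d/2\). If \(n=4\) or \(n \geq 6\), take \(F\) with Galois group \(S_n\). Then \(\cD(\lambda)=\{d\}\), so \(g(\lambda)=d\).

If \(n=3m\) with \(m \geq 2\), take a totally real field \(F_0\) of degree \(m\) and a prime \(p\) that splits completely in \(F_0\). By weak approximation, there is a totally real cubic extension \(F/F_0\) in which one prime over \(p\) is inert and the others split completely. A Frobenius element at \(p\) acts on the indices as a \(3\)-cycle, and a \(3\)-cycle preserves no partition into pairs. So \(\cD(\lambda)=\{2d/3,d\}\), and \(g(\lambda^8)=2d/3\).

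\subsection{Degrees Four and Ten}

Let \(S(t)=t^4-2t^3-2t+1\), so that \(S(1)=-2\) and \(S(-1)=6\). If \(g(\lambda)=2\), then by \cite{Re2}, \S 3, the polynomial on \(H^2\) has the form \(Q(t)=S(t)(t^2+jt+1)\) with \(|j| \leq 2\), and both \(-Q(1)=2(2+j)\) and \(Q(-1)=6(2-j)\) are perfect squares. No integer \(j\) has these properties. So \(g(\lambda)=4\).

Let \(\lambda=1.176\ldots\) be Lehmer's number, for which
\[S(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1.\]
Here \(-S(1)S(-1)=1\), so \(\cD(\lambda)=\{8,10\}\) and \(g(\lambda^8)=8\). If \(g(\lambda)\) were \(8\), there would be an irreducible \(P\) with measure \(\lambda\) whose sign vectors form one parity class. This \(P\) is not reciprocal, since \(x\) and \(-x\) lie in different parity classes. But a non-reciprocal algebraic unit has measure at least \(1.324\ldots\), by Smyth's theorem \cite{Smy}. So \(g(\lambda)=10\).

\subsection{Degree Six}

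Let \(S(t)=t^6-t^5-t^3-t+1\). Then \(\tau_1\) is the largest root of \(t^3-t^2-3t+1\), so \(\tau_1<2.2\) and \(\lambda<(1+\sqrt5)/2\). We have \(\delta^2=5\), so \(\cD(\lambda)=\{4,6\}\) and \(g(\lambda^8)=4\). We show that \(g(\lambda)=6\).

Otherwise there is an admissible polynomial of measure \(\lambda\) with roots \(\alpha_x\) indexed by \(x \in \{\pm1\}^3\). Consider the twelve products \(\alpha_x\alpha_y\) for which \(x\) and \(y\) agree in exactly one coordinate. The four for which \(y=cx\) are positive real numbers:
\[\mu=|\alpha_{+++}|^2, \quad \mu'=|\alpha_{++-}|^2, \quad \nu=|\alpha_{-+-}|^2, \quad \nu'=|\alpha_{-++}|^2.\]
They satisfy \(\mu,\mu'>1>\nu,\nu'\), with \(\mu\mu'=\lambda\) and \(\nu\nu'=\lambda^{-1}\).

The number \(\mu\nu\) is the product of the roots in one parity class, so it is a unit of \(\Q(\sqrt5)\). It lies between \(\lambda^{-1}\) and \(\lambda\), and therefore equals \(1\). Hence \(\mu'\nu'=1\) as well. For each of the other eight products, \(\{x,y,cx,cy\}\) is a parity class, so \(|\alpha_x\alpha_y|=1\).

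Each of the twelve products is conjugate to one of \(\mu,\mu',\nu,\nu'\). So \(\prod(1-\alpha_x\alpha_y)\) is a non-zero rational integer. Its magnitude is at most
\[2^8(\mu^{1/2}-\mu^{-1/2})^2(\mu'^{1/2}-\mu'^{-1/2})^2 \leq 2^8(\lambda^{1/2}+\lambda^{-1/2}-2)^2.\]
Since \(\lambda^{1/2}+\lambda^{-1/2}=\sqrt{\tau_1+2}<2.05\), this is less than \(256/400\), a contradiction. The proof of Theorem 1.1 is complete.

\section{Counting the Tori with a Given Entropy}

\subsection{Proof of Theorem 1.3}

\emph{Proof:} If \(g>g(\lambda)\), multiply a polynomial of least degree by a power of \((t-1)^2\). If \(g=d\) and \(\lambda=\mu^2\) with \(\mu \in \Q(\lambda)\), take the square of the minimal polynomial of \(\mu\). In both cases Proposition 2.2 gives part (1).

Assume now that \(g=g(\lambda)\) and that part (1) does not apply. Let \(P\) be admissible of degree \(2g\) and measure \(\lambda\), with root set \(\Omega\). In case (1) of Proposition 3.4, \(P\) is squarefree.

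In case (2), exactly two roots lie outside the unit circle. If they were equal, their common value would be a square root of \(\lambda\) fixed by the stabilizer of \(\lambda\), contrary to our assumption. So they are distinct, and by admissibility they are non-real numbers \(\alpha,\overline{\alpha}\) with \(\alpha\overline{\alpha}=\lambda\). Every root of \(P\) is conjugate to one of these two simple roots, so \(P\) is irreducible. Thus \(\cT_g(\lambda)\) is finite by Proposition 2.2.

We continue with case (2). Each conjugate of \(\zeta=\alpha/\overline{\alpha}\) is the ratio of two roots with the same sign vector. Two such roots are either complex conjugates of one another or both on the unit circle. So \(\zeta\) is a root of unity, by Kronecker's theorem. Any \(\sigma\) fixing \(\alpha\) fixes \(s(\alpha)\), and hence fixes \(\lambda\). Therefore
\begin{equation}
\alpha^2=\zeta\lambda, \qquad \lambda,\zeta \in \Q(\alpha), \qquad [\Q(\alpha):\Q]=4n.
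\end{equation}
The order \(r\) of \(\zeta\) satisfies \(\sqrt{r/2} \leq \varphi(r) \leq 4n\). This leaves \(O(n^3)\) possibilities for \(\zeta\), and hence for \(P\).

In case (1), the \(\Gamma\)-set \(\Omega\) is isomorphic to an orbit with at most \(4n\) elements or to a union of two pair orbits. By \S 3.2, such an orbit is a parity class, or else is determined by a support of size at most four containing the index \(1\). There are at most \(n\) pair orbits. So here too there are \(O(n^3)\) possibilities for \(\Omega\) up to isomorphism. By Lemma 2.1(1), each possibility accounts for at most \(2^g\) isogeny classes. Since \(n \leq 3g/2\) by Theorem 1.1, we obtain the upper bound.

For the lower bound, fix one \(P\). Its root set \(\Omega\) consists of at most two orbits, and for each of them, say \(\Omega_0\), there are at most \(2g\) orbits in \(\Omega \times \Omega_0\). Fix a torus of type \((P,\Phi)\). By Lemma 2.1(2), if a torus of type \((P,\Phi')\) is isogenous to it, then \(\Phi' \cap \Omega_0\) is determined by \(\Phi\) and one of these orbits. So an isogeny class accounts for at most \(4g^2\) of the \(2^g\) types. \(\Box\)

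\subsection{Proof of Theorem 1.4}

\emph{Proof:} Suppose that \(d=6\). By Proposition 3.4, the root set of each admissible quartic with measure \(\lambda\) is isomorphic to a parity class. The two parity classes are isomorphic \(\Gamma\)-sets via \(x \mapsto -x\). So by Lemma 2.1(1) we need only compare the four types on one parity class \(\Omega\).

The even sign changes are transitive on \(\Omega\). Hence the stabilizer of \(x \in \Omega\) is transitive on the three indices. Each other element of \(\Omega\) agrees with \(x\) in exactly one coordinate, so \(\Gamma\) is doubly transitive on \(\Omega\). The off-diagonal orbit in \(\Omega \times \Omega\) cannot satisfy condition (1) of Lemma 2.1, as that would put three roots in \(\Phi'\). The diagonal satisfies it only if \(\Phi=\Phi'\). So there are four classes, and they are non-projective by Theorem 1.2(1).

Suppose that \(d=4\). Each root set is isomorphic to \(\{\pm1\}^2\), on which \(c\) changes the second sign. The four types are
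\[\{x_2=1\}, \quad \{x_2=-1\}, \quad \{x_1x_2=1\}, \quad \{x_1x_2=-1\}.\]
The first two are exchanged by \(x \mapsto -x\), so they give one isogeny class. They are preserved by \(c_2\), so this class is non-projective by Lemma 2.3. The field generated by a root contains \(\delta=\sqrt{S(1)S(-1)}\), and the embeddings in either of the last two types agree on \(\delta\). By Lemma 2.1(3), both give the class of \(E_k \times E_k\) with \(k=\Q(\delta)\).

Suppose that \(d=2\). By Theorem 1.3, \(\lambda\) is not a square in \(\Q(\lambda)\). Each admissible quartic with measure \(\lambda\) is the minimal polynomial of a number \(\alpha\) as in (4). Put \(K=\Q(\alpha)\). Then \(K \cap \mathbb{R}=\Q(\lambda)\), so \(\lambda\) is not a square in \(K\), and hence neither is \(\zeta\). The roots of unity in \(K\) form a cyclic group, so the ratio of any two non-squares among them is a square.

If \(\sqrt{-1} \notin K\), it follows that \(-\lambda\) is a square in \(K\). Then
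\[K=\Q(\sqrt{-\lambda})=\Q(\sqrt{2-q},\sqrt{-2-q}).\]
This field always arises, from \(S(-t^2)\).

If \(i=\sqrt{-1} \in K\), then \(K=\Q(\lambda,i)=\Q(i,\sqrt{4-q^2})\). The number \(i\) is not a square in \(K\); otherwise \(\Q(\lambda)=\Q(\sqrt2)\), and \(\lambda\), being a positive unit of norm one, would be an even power of \(1+\sqrt2\). So \(i\lambda\) is a square in \(K\). Since \(2i=(1+i)^2\), the number \(2\lambda\) is a square in \(K\), and hence in \(\Q(\lambda)\). As \(\lambda(q+2)=(\lambda+1)^2\), this means that \(2(q+2)\) or \(2(q-2)\) is a perfect square. Conversely, under that condition the unit \(\alpha=(1+i)\sqrt{2\lambda}/2\) lies in \(\Q(\lambda,i)\) and satisfies \(\alpha^2=i\lambda\). Its minimal polynomial is an admissible quartic with measure \(\lambda\).

Both fields are biquadratic. For each of them, the embeddings in any one of the four types agree on one of the two imaginary quadratic subfields, and both subfields arise. Lemma 2.1(3) now gives the classes listed. They are distinct: the two quartic fields differ because \(\lambda\) is not a square, and each is generated by \(\lambda\) and either of its imaginary quadratic subfields. \(\Box\)

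\subsection{Entropies That Do Not Come from Salem Numbers}

Proposition 2.2 decides finiteness for every entropy. The uniform bound on isogeny classes, however, depends on the Salem hypothesis.

\begin{proposition}
For every \(N\) there is a number \(\lambda>1\) such that \(\cT_3(\lambda)\) is finite and meets more than \(N\) isogeny classes.
\end{proposition}

\emph{Proof:} Let \(\theta=1.324\ldots\) be the real root of \(t^3-t-1\). Its other conjugates \(\theta',\overline{\theta'}\) have magnitude \(\theta^{-1/2}\). The number \(\theta\) is not a square in \(\Q(\theta)\), since it reduces to \(2\) modulo a prime of norm \(5\). Take \(\lambda=\theta^m\), with \(m\) odd and large.

Suppose that an admissible sextic with measure \(\lambda\) has the form \(P_1^2P_2\), with \(P_1\) irreducible. Then \(P_2\) is admissible. If \(\deg P_1=1\), then \(\log(\lambda)\) occurs in dimension two, so \(\lambda\) has even degree. If \(\deg P_1=2\), then \(M(P_2)=1\), so \(\lambda\) has degree at most two. If \(\deg P_1=3\), then \(M(P_1)=|\beta|^{\pm1}\) for a real root \(\beta\) of \(P_1\), so \(\lambda\) is a square in \(\Q(\lambda)\). All three conclusions are false. So \(\cT_3(\lambda)\) is finite by Proposition 2.2.

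For \(5 \leq j<m/2\), let \(P_j\) be the norm from \(\Q(\theta)\) to \(\Q\) of
\[t^2-\theta^jt+\theta^m.\]
This quadratic has non-real roots \(\alpha_j,\overline{\alpha_j}\) of magnitude \(\sqrt{\lambda}\). The lower coefficients of its two other conjugates have magnitude less than \(1/2\), since \(\theta^5>4\); so their roots lie inside the unit circle. Now \(P_j\) is the characteristic polynomial of \(\alpha_j\) in the totally imaginary sextic field
\[K_e=\Q(\theta,\sqrt{1-4\theta^e}), \qquad e=m-2j,\]
and \(\alpha_j\) is a simple root of it. So \(P_j\) is irreducible and admissible, with measure \(\lambda\). Let \(\Phi_j\) consist of \(\alpha_j\) and both roots of the quadratic belonging to \(\theta'\), and let \(X_j\) be a torus of type \((P_j,\Phi_j)\).

We claim that if \(X_j\) and \(X_l\) are isogenous, then \(\Q(\alpha_j) \cong \Q(\alpha_l)\). Call two roots of \(P_l\) equivalent if, for every \(\sigma\), their images are both in \(\Phi_l\) or both outside it. This relation is \(\Gamma\)-invariant, and \(\Phi_l\) is a union of classes, so the classes have size one or three. If the size were three, any \(\sigma\) with \(\sigma\theta=\theta'\) would preserve \(\Phi_l\), since \(\sigma\alpha_l \in \Phi_l\). But \(\sigma\Phi_l\) contains both roots belonging to \(\sigma\theta' \neq \theta'\), and \(\Phi_l\) does not. So the classes are singletons. In the orbit \(Z\) of Lemma 2.1(2), two roots of \(P_l\) paired with the same root of \(P_j\) are equivalent. Hence \(Z\) is the graph of an equivariant bijection, which proves the claim.

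It remains to show that the fields \(K_e\), with \(e\) odd and positive, fall into infinitely many isomorphism classes. A field admits at most three embeddings of \(\Q(\theta)\), so it suffices to show that the numbers \(1-4\theta^e\) lie in infinitely many square classes of \(\Q(\theta)\). If they did not, then for some non-zero algebraic integer \(b \in \Q(\theta)\) and some \(r \in \{0,1,2\}\), the elliptic curve
\[y^2=b(1-4\theta^rx^3)\]
would have infinitely many integral points over \(\Q(\theta)\), with \(x\) a power of \(\theta\). This contradicts Siegel's theorem (\cite{Sil}, Chapter IX). Since \(e=m-2j\) takes every odd value from \(1\) to \(m-10\), the number of isogeny classes among the \(X_j\) tends to infinity with \(m\). \(\Box\)

\end{document}
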